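# Quasipolynomial trace reconstruction of matrices and hypermatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed dimension $d\ge1$ and every fixed deletion probability, an arbitrary binary $n\times\dots\times n$ array can be reconstructed from $\exp((\log n)^{2d+o(1)})$ traces. For $d\ge2$ the previous bounds were exponential in a power of $n$. For strings, the result lowers the best known exponent of $\log n$ from $3+o(1)$ to $2+o(1)$.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. A *trace* of $X\in\{0,1\}^{[n]^d}$ is obtained by deleting each of the $n$ slices in each of the $d$ directions independently with probability $q=1-p$. The surviving subarray is returned without its original indices. The parameters $n,d,p$ are known. We ask how many independent traces suffice to recover an arbitrary $X$.

### Previous results

For $d\ge2$ and fixed $p$, Krishnamurthy, Mazumdar, McGregor and Pal [KMMP] proved that $\exp(\widetilde O(n^{d/(d+2)}))$ traces suffice. Zhong and Zhang [ZZ] improved this to the bounds in the table below. To my knowledge, these are the best known.

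For strings, the bound $\exp(O(n^{1/3}))$ of [DOS, NP] was improved to $\exp(\widetilde O(n^{1/5}))$ by Chase [C]. In 2026, Burudgunte, Valiant and Wang [BVW] proved the first quasipolynomial bound, $\exp(p^{-7/3}(\log_2 n)^c)$ for some constant $c$. A preprint of OpenAI [O1] improved it to
$$\exp\big(O(p^{-1}(\log n)^3(1+\log\log 2n)^6)\big),$$
and gave a polynomial bound when $q\le n^{-\gamma}$. Another preprint [O2] shows that $n^{\Omega(\log\log n)}$ traces are necessary for fixed $q$.

These upper bounds require the retained symbols to be observed exactly. They do not apply to the rows of a matrix, which are themselves subject to deletions.

### New results

**Theorem 1.** For every $d\ge1$ and $\gamma>0$ there is $C=C(d,\gamma)$ such that the following hold for all $n\ge2$ and $p\in(0,1)$.

**(a)** Every $X\in\{0,1\}^{[n]^d}$ can be reconstructed, with probability at least $1-e^{-n}$, from
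$$\exp\big(Cp^{-1}(\log n)^{2d+\gamma}\big)$$
traces.

**(b)** If $q\le n^{-\gamma}$, then $n^C$ traces suffice.

For fixed $p$, the logarithm of the number of traces compares as follows.

| Dimension | Previous best | Theorem 1 |
|---|---|---|
| $d=1$ | $(\log n)^{3+o(1)}$ [O1] | $(\log n)^{2+o(1)}$ |
| $d=2$ | $O(n^{3/7}\log^{10/3}n)$ [ZZ] | $(\log n)^{4+o(1)}$ |
| $d=3$ | $O(n^{5/9}\log^{5/2}n)$ [ZZ] | $(\log n)^{6+o(1)}$ |
| $d\ge4$ | $O(n^{3/5}\log n)$ [ZZ] | $(\log n)^{2d+o(1)}$ |

Part (a) is new for every $d\ge1$, and part (b) is new for $d\ge2$. The theorem concerns sample complexity, not running time.

For fixed $q$, the bound cannot be made polynomial in any dimension. A trace of the array $X(t_1,\dots,t_d)=x(t_1)$ can be simulated from a trace of the string $x$, so the lower bound of [O2] applies.

### Method and credit

The strategy of zooming out from the first discrepancy, squaring the scale at each step by multiplying Fourier coefficients, is due to [BVW]. Three further ingredients appear in [O1]:

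- statistics of the source anchored at their latest position;
- the use of the Poisson inequality to find reference pairs of frequencies;
- a chain of phase comparisons with at most four factors, of which Steps 2 and 3 of Lemma 2 are a version.

The generating identity (9) is that of [C], in the multidimensional form of [ZZ].

There are three new ingredients.

1. The induction carries a whole interval of scales. A pigeonhole argument over this interval shows that each step multiplies $\log(1/\text{signal})$ by only $4+O(\varepsilon)$. The corresponding factor in [O1] is $8$.
2. The early steps use parameters in a sector that is closed under multiplication. This lets the induction start at scale $1$, from arbitrary bounded complex sequences with an arbitrarily small first discrepancy.
3. The resulting statistics can be composed, one direction after another. The deletion channel enters only once, through a single analytic continuation at the end.

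The proof uses only textbook results. We write $\mathbb D$ for the open unit disc, $\mathbb N_0=\{0,1,\dots\}$, and $\mathrm i=\sqrt{-1}$.

## 2. A phase lemma

In the application, $F$ and $G$ below are Fourier coefficients of two sequences at the frequency $\omega$.

**Lemma 2.** Let $\mathcal T\subset\mathbb R\times\overline{\mathbb D}\times\overline{\mathbb D}$ be closed under the conjugation $(\omega,F,G)\mapsto(-\omega,\bar F,\bar G)$. Let $M\ge1$, $0<\delta\le1$, $r\ge1$ and $1\ge\rho_0\ge\dots\ge\rho_r>0$.

Suppose that for every $j\in\{0,\dots,r\}$ and every real $h$ with $|h|\le\rho_j$, there are two triples in $\mathcal T$ with
$$\omega_1+\omega_2=h,\qquad |F_1-G_1|\,|F_2-G_2|\ge\delta^2, \tag{1}$$
and, if $j\ge1$, with $|\omega_1|,|\omega_2|\le\rho_{j-1}$.

Let $\eta$ be the supremum of $|F_1\cdots F_m-G_1\cdots G_m|$ over all lists of $m\le4$ triples of $\mathcal T$ with $|\omega_1+\dots+\omega_m|\le1/M$. Then
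$$\eta\ge10^{-4}\delta^{4+1/r}/M.$$

*Proof.* We may assume $\eta\le10^{-4}\delta^4/M$.

**Step 1: choice of scale.** Combining any triple with its conjugate gives $\big||F|^2-|G|^2\big|\le\eta$. Hence $|F-G|^2\le4|F|^2+2\eta$. The triples in (1) satisfy $|F_i-G_i|\ge\delta^2/2$, so $2\eta\le|F_i-G_i|^2/2$. Therefore $|F_i|^2\ge|F_i-G_i|^2/8$, and $|F_1F_2|\ge\delta^2/8$.

Put
$$s(h)=\sup\{|F_1F_2|:\omega_1+\omega_2=h\},\qquad \mu_j=\tfrac12\inf_{|h|\le\rho_j}s(h),$$
where the supremum is over pairs of triples in $\mathcal T$. Then $\delta^2/16\le\mu_0\le\dots\le\mu_r\le1/2$. So some $j<r$ satisfies
$$\mu_{j+1}\le Q\mu_j,\qquad Q=(8/\delta^2)^{1/r}.$$
Fix this $j$. Put $\mu=\mu_j$ and $\nu=\eta/\mu^2$, and note that $\nu\le1/(18M)$.

**Step 2: reference products.** For each $|h|\le\rho_j$, choose two triples with $\omega_1+\omega_2=h$ and $|F_1F_2|\ge\mu$. Set $\psi(h)=G_1G_2/(F_1F_2)$. The definition of $\eta$ gives $|\psi(0)-1|\le\eta/\mu\le\nu$.

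If $|h-h'|\le1/M$, the two triples for $h$ and the conjugates of the two triples for $h'$ give
$$|\psi(h)\overline{\psi(h')}-1|\le\nu.$$
The case $h=h'$ shows that $|\psi(h')|\ge1/2$. Subtracting that case from the general one gives $|\psi(h)-\psi(h')|\le4\nu$. We can go from $0$ to $h$ in at most $2M$ steps of length at most $1/M$. Thus
$$|\psi(h)-1|\le9M\nu\le\tfrac12\qquad(|h|\le\rho_j).$$

**Step 3: single triples.** Let $(\omega,F,G)\in\mathcal T$ with $|\omega|\le\rho_j$, and write $\psi=\psi(-\omega)$. Combining this triple with the two chosen for $-\omega$ gives $|F-G\psi|\le\eta/\mu=\nu\mu$. Since $(F-G)\psi=F(\psi-1)+(F-G\psi)$, we obtain
$$|F-G|\le18M\nu\,(|F|+\mu). \tag{2}$$

**Step 4: the next scale.** Choose $|h|\le\rho_{j+1}$ with $s(h)\le4\mu_{j+1}\le4Q\mu$. Take the two triples that the hypothesis provides for $j+1$ and $h$. Both satisfy (2), and $|F_1F_2|\le4Q\mu$. Therefore
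$$\delta^2\le(18M\nu)^2(|F_1|+\mu)(|F_2|+\mu)\le(18M\nu)^2\cdot7Q\mu=\frac{2268\,M^2Q\,\eta^2}{\mu^3}.$$
Using $\mu\ge\delta^2/16$ and $Q\le8\delta^{-2/r}$, we get $\eta^2\ge10^{-8}\delta^{8+2/r}/M^2$. ∎

## 3. Changing the scale

In this section $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1/10$ is a sufficiently small absolute constant. All constants in $O(\cdot)$ are absolute.

### Definitions

For integers $\tau,N\ge1$ there is a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[0,\tau]$, vanishes outside $(-\tau,2\tau)$, and satisfies
$$|\chi^{(j)}|\le(c_0N/\tau)^j\qquad(0\le j\le N),$$
with $c_0\ge1$ absolute. This is the standard Ehrenpreis cutoff. To construct it, convolve the indicator of $[-\tau/2,3\tau/2]$ with $N$ copies of a fixed smooth probability density, rescaled to have support in $[-\tau/(2N),\tau/(2N)]$. To bound the derivatives, put each derivative on a different copy.

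Set $K=350c_0/\varepsilon$.

A **pair** $(f,g)$ consists of two functions $\mathbb Z\to\overline{\mathbb D}$ with $f(t)=g(t)$ for all $t<0$. Its transform is
$$\mathcal L_{f,g}(s)=\sum_{t\ge0}(f(t)-g(t))e^{-st}.$$
For $L\ge1$ we have $1-e^{-1/L}\ge1/(2L)$, so $|\mathcal L_{f,g}|\le4L$ on the line $\operatorname{Re}s=1/L$. Call the pair **$(L,A)$-visible** if
$$|\mathcal L_{f,g}(1/L+\mathrm i\theta)|\ge e^{-A}\quad\text{for some real }\theta\text{ with }|\theta|\le K/L.$$

For $z\in\mathbb D$ define the filter
$$(R_zf)(t)=(1-|z|)\sum_{u\ge0}z^uf(t-u).$$
If $(f_i,g_i)$, $1\le i\le m$, are pairs, then so is the **product pair**
$$\Big(\prod_{i=1}^mR_{z_i}f_i,\ \prod_{i=1}^mR_{z_i}g_i\Big). \tag{3}$$

Choose $A_*=A_*(\varepsilon)$ so that $\varepsilon A\ge1$ and $A\le e^{\varepsilon A}$ for all $A\ge A_*$. For the rest of this section, assume
$$A\ge A_*,\qquad1\le M\le e^{\varepsilon A}.$$
Take the cutoff $\chi$ with $\tau=\lceil\varepsilon AM\rceil$ and $N=\lceil6A\rceil$. Then
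$$|\chi^{(j)}|\le\beta^j\quad(0\le j\le N),\qquad\text{where }\beta=\frac K{50M}\ge\frac1M.$$
Each of $M$, $\tau$, $N$, $e^{\tau/M}$, and any absolute constant, is at most $e^{O(\varepsilon A)}$.

Define the windowed Fourier transform
$$\hat f(\omega)=\frac1{4\tau}\sum_{t\in\mathbb Z}\chi(t)f(t)e^{-\mathrm i\omega t}.$$
It has modulus at most $1$ when $|f|\le1$.

### A visible pair differs at many frequencies

**Lemma 3.** Let $(f,g)$ be $(L,A)$-visible, with $1\le L\le\varepsilon M/2$. For every $|h|\le\varepsilon/L$ there is $\omega$ with $|\omega|,|\omega+h|\le3K/L$ and
$$|\hat f(\omega)-\hat g(\omega)|\;|\hat f(\omega+h)-\hat g(\omega+h)|\ge e^{-(2+O(\varepsilon))A}.$$

*Proof.* Let
$$P(s)=\frac1{4\tau}\sum_{0\le t<2\tau}\chi(t)(f(t)-g(t))e^{-st}.$$
Then $|P|\le1$ for $\operatorname{Re}s\ge0$, and $P(\mathrm i\omega)=\hat f(\omega)-\hat g(\omega)$.

Let $s_0=1/L+\mathrm i\theta$ witness visibility. Since $\chi=1$ on $[0,\tau]$ and $\tau/L\ge2A$,
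$$|4\tau P(s_0)-\mathcal L_{f,g}(s_0)|\le4Le^{-2A}\le e^{-A}/2.$$
Hence $a:=-\log|P(s_0)|\le A+\log(8\tau)=(1+O(\varepsilon))A$.

Put $v(\omega)=-\log|P(\mathrm i\omega)|\ge0$, and let
$$\Pi(\omega)=\frac{L}{\pi(1+L^2(\omega-\theta)^2)}$$
be the Poisson kernel of the right half-plane at $s_0$. The Poisson inequality for the bounded holomorphic function $P$ gives $\int v\,\Pi\le a$. Since $|(\log\Pi)'|\le L$, we also have $\int v(\omega+h)\Pi(\omega)\,d\omega\le e^\varepsilon a$.

The interval $|\omega-\theta|\le1/(\varepsilon L)$ has $\Pi$-mass at least $1-\varepsilon$. It therefore contains a point $\omega$ with
$$v(\omega)+v(\omega+h)\le\frac{1+e^\varepsilon}{1-\varepsilon}\,a\le(2+O(\varepsilon))A.$$
The bounds on $|\omega|$ and $|\omega+h|$ follow from $K\ge1/\varepsilon$. ∎

### A product discrepancy gives a visible pair

**Lemma 4.** Let $(f_i,g_i)$, $1\le i\le m\le4$, be pairs. Suppose that $|\omega_1+\dots+\omega_m|\le1/M$ and
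$$\eta:=\Big|\prod_i\hat f_i(\omega_i)-\prod_i\hat g_i(\omega_i)\Big|\ge e^{-5A}.$$
Then there are real $\xi_i$ with $|\xi_i|\le K/M$ such that the product pair (3) with $z_i=e^{-1/M+\mathrm i(\omega_i+\xi_i)}$ is $(M,\ \log(1/\eta)+O(\varepsilon A))$-visible.

*Proof.* We use two elementary facts. First, the backward difference $\nabla\phi(t)=\phi(t)-\phi(t-1)$ satisfies $\sup|\nabla^N\phi|\le\sup|\phi^{(N)}|$. Second, $|1-\rho e^{-\mathrm i\theta}|\ge|\theta|/\pi$ for $0\le\rho\le1$ and $|\theta|\le\pi$.

Let $k_i(u)=(4\tau)^{-1}\chi(2\tau-u)e^{\mathrm i\omega_iu}$, which vanishes outside $(0,3\tau)$. For real $t$, write
$$(k_i*f)(t)=\sum_{u\in\mathbb Z}k_i(t-u)f(u)=e^{\mathrm i\omega_it}\cdot\frac1{4\tau}\sum_{u\in\mathbb Z}\chi(2\tau-t+u)f(u)e^{-\mathrm i\omega_iu},$$
and put
$$E(t)=\prod_i(k_i*f_i)(t)-\prod_i(k_i*g_i)(t).$$
Then $E(t)=0$ for $t\le0$, and $|E(2\tau)|=\eta$.

**The frequency of $E$.** Collect the factors $e^{\mathrm i\omega_it}$ into one exponential, whose frequency has modulus at most $1/M\le\beta$. Each of the two products in $E$ then has at most five factors. The $j$-th derivative of each factor is bounded by $\beta^j$ for $j\le N$. By Leibniz's rule, $|E^{(N)}|\le2(5\beta)^N$.

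Let $\mathcal E(\theta)=\sum_{t\in\mathbb N_0}E(t)e^{-(1/M+\mathrm i\theta)t}$. Replacing $E$ by $\nabla^NE$ multiplies this sum by $(1-e^{-1/M-\mathrm i\theta})^N$. Hence, for $K/M\le|\theta|\le\pi$,
$$|\mathcal E(\theta)|\le4M(5\pi\beta M/K)^N=4M(\pi/10)^N\le e^{-6A+O(\varepsilon A)}.$$
On the other hand, Fourier inversion at $t=2\tau$ gives
$$\max_{|\theta|\le\pi}|\mathcal E(\theta)|\ge\eta e^{-2\tau/M}\ge\eta e^{-O(\varepsilon A)}.$$
Since $\eta\ge e^{-5A}$ and $\varepsilon$ is small, the maximum is attained at some $|\theta|\le K/M$. Fix this $\theta$.

**Expansion in filters.** Let
$$\phi(u)=(4\tau)^{-1}\chi(2\tau-u)e^{u/M},\qquad \Phi(\xi)=\sum_{u\in\mathbb Z}\phi(u)e^{-\mathrm i\xi u}.$$
Then $|\Phi|\le e^{3\tau/M}\le e^{O(\varepsilon A)}$. Moreover, $|\phi^{(N)}|\le e^{3\tau/M}(2\beta)^N$, and $\nabla^N\phi$ is nonzero at no more than $3\tau+N$ integers. The same differencing argument gives
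$$|\Phi(\xi)|\le e^{-6A+O(\varepsilon A)}\qquad(K/M\le|\xi|\le\pi). \tag{4}$$

For integers $u\ge0$, Fourier inversion gives
$$k_i(u)=\int_{-\pi}^\pi\Phi(\xi)\,e^{(-1/M+\mathrm i(\omega_i+\xi))u}\,\frac{d\xi}{2\pi}.$$
For $\xi\in[-\pi,\pi]^m$, let $\mathcal L_\xi$ be the transform at $1/M+\mathrm i\theta$ of the product pair with $z_i=e^{-1/M+\mathrm i(\omega_i+\xi_i)}$. By absolute convergence,
$$\mathcal E(\theta)=(1-e^{-1/M})^{-m}\int_{[-\pi,\pi]^m}\mathcal L_\xi\prod_i\Phi(\xi_i)\,\frac{d\xi}{(2\pi)^m}.$$
So some $\xi$ satisfies $|\mathcal L_\xi|\prod_i|\Phi(\xi_i)|\ge\eta e^{-O(\varepsilon A)}$. Since $|\mathcal L_\xi|\le4M$ and $\eta\ge e^{-5A}$, estimate (4) forces $|\xi_i|\le K/M$ for every $i$. The uniform bound on $\Phi$ gives $|\mathcal L_\xi|\ge\eta e^{-O(\varepsilon A)}$. ∎

### The induction step

Put $r=\lceil1/\varepsilon\rceil$, $\Lambda=3K/\varepsilon$ and $W=\Lambda^r$. These depend only on $\varepsilon$.

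**Proposition 5.** There is an absolute constant $c_1>0$ with the following property. Let $\mathcal S$ be a family of pairs closed under complex conjugation, let $L\ge1$, and let $A\ge A_*$. Suppose that $\mathcal S$ contains an $(L',A)$-visible pair for every $L'\in[L,WL]$.

If $\Lambda WL\le M\le e^{\varepsilon A}$, then there is an $(M,(4+c_1\varepsilon)A)$-visible product pair (3) with $m\le4$, $(f_i,g_i)\in\mathcal S$, and
$$z_i=e^{-1/M+\mathrm i\xi_i},\qquad|\xi_i|\le4K/L.$$

*Proof.* Let $\mathcal T$ consist of the triples $(\omega,\hat f(\omega),\hat g(\omega))$ with $(f,g)\in\mathcal S$ and $|\omega|\le3K/L$. It is closed under conjugation because $\chi$ is real. Put $\rho_j=\varepsilon/(\Lambda^jL)$ for $0\le j\le r$.

Given $|h|\le\rho_j$, apply Lemma 3 at the scale $\Lambda^jL\le WL\le\varepsilon M/2$. The triple at $\omega+h$ and the conjugate of the triple at $\omega$ satisfy (1) with $\delta=e^{-(1+O(\varepsilon))A}$. Their frequencies have modulus at most $3K/(\Lambda^jL)$, which equals $\rho_{j-1}$ when $j\ge1$.

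Lemma 2 now gives at most four triples whose frequency sum has modulus at most $1/M$, and whose product discrepancy is at least
$$\tfrac12\cdot10^{-4}\delta^{4+1/r}/M\ge e^{-(4+O(\varepsilon))A}\ge e^{-5A}.$$
Apply Lemma 4. The resulting frequencies have modulus at most $3K/L+K/M\le4K/L$. ∎

## 4. Separating arrays by forest statistics

A **weighted forest** is a finite rooted forest with vertex set $V$ and a parameter $z_v\in\mathbb D$ at each vertex. Write $v^+$ for the parent of a non-root vertex $v$. Suppose $t\in\mathbb N_0^V$ satisfies $t_v\le t_{v^+}$ for every non-root $v$. Define the integer intervals
$$I_v=[t_v,t_{v^+})\ \text{ for a non-root }v,\qquad I_v=[0,t_v)\ \text{ for a root }v,$$
and the weight
$$w(t)=\prod_{v\in V}(1-|z_v|)\,z_v^{|I_v|}.$$
For all other $t$, put $w(t)=0$. The lengths $|I_v|$ determine $t$, so
$$\sum_t|w(t)|\le1. \tag{5}$$

A **tree functional** of a sequence $x:\mathbb N_0\to\overline{\mathbb D}$ is an expression
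$$T(x)=\sum_tw(t)\prod_{v\text{ leaf}}x^{[v]}(t_v).$$
Here $w$ is the weight of a single tree, and $x^{[v]}$ is $x$ or $\bar x$, according to a fixed choice at each leaf.

We measure parameters by
$$\kappa(z)=\frac{|1-z|}{1-|z|},\qquad\sigma(z)=\frac{|1-z|^2}{1-|z|^2}.$$
For the rest of this section, let $n\ge2$, $B\ge2$, and
$$\ell=2+\frac{\log n}{\log B}.$$

**Proposition 6.** For every $\gamma>0$ and integer $b\ge1$ there is $C=C(\gamma,b)$ with the following property. Suppose that $x,y:\mathbb N_0\to\overline{\mathbb D}$ agree at all $t<t_0$, where $t_0\le n$, and that $|x(t_0)-y(t_0)|\ge\alpha$ for some $\alpha\in(0,1]$.

Then there is a tree functional $T$ with at most $C\ell^2$ vertices such that
$$|T(x)-T(y)|\ge(\alpha/B)^{C\ell^{2+\gamma}},$$
and every parameter $z$ of $T$ satisfies
$$\kappa(z)\le CB\qquad\text{or}\qquad\sigma(z)\le CB^{-b}. \tag{6}$$

*Proof.* Fix $\varepsilon\le\varepsilon_0$ with $4+c_1\varepsilon\le2^{2+\gamma}$. Extend $x$ and $y$ by zero to $\mathbb Z$, and translate them so that $t_0$ becomes $0$. They now form a pair.

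**Scales.** Put $\Gamma=\Lambda WB$, and define
$$L_0=1,\qquad L_{j+1}=\max(\Gamma L_j,\ \Gamma^{-b}L_j^2).$$
Then $L_j=\Gamma^j$ for $j\le b+1$, and $L_{b+1+i}=\Gamma^{b+2^i}$ for $i\ge0$. In particular, $L_j\le\Gamma^{2^j}$. The least $J$ with $L_J\ge n$ satisfies
$$1\le J\le b+2+\log_2\ell.$$

Put $A_j=(4+c_1\varepsilon)^jA_0$, where
$$A_0=\max\{A_*,\ \pi W\log(4W/\alpha),\ 3\varepsilon^{-1}\log\Gamma\}\le C\log(B/\alpha).$$
Then $WL_{j+1}\le\Gamma^{3\cdot2^j}\le e^{\varepsilon A_j}$ for all $j$, and $A_J\le C\ell^{2+\gamma}\log(B/\alpha)$.

**Induction.** Let $\mathcal S_0=\{(x,y),(\bar x,\bar y)\}$. Let $\mathcal S_{j+1}$ consist of all product pairs (3) with $m\le4$, $(f_i,g_i)\in\mathcal S_j$, and
$$z_i=e^{-1/M+\mathrm i\xi_i},\qquad L_{j+1}\le M\le WL_{j+1},\qquad|\xi_i|\le4K/L_j. \tag{7}$$
Each $\mathcal S_j$ is closed under conjugation. We claim that $\mathcal S_j$ contains an $(L,A_j)$-visible pair for every $L\in[L_j,WL_j]$.

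For $j=0$, we use a simple arc estimate in the spirit of [BE]. The function
$$P(z)=\frac1{4L}\sum_{t\ge0}(x(t)-y(t))e^{-t/L}z^t$$
has modulus at most $1$ on $\overline{\mathbb D}$, and $|P(0)|\ge\alpha/(4L)$. By Jensen's formula, the nonnegative function $-\log|P(e^{-\mathrm i\theta})|$ has mean at most $\log(4L/\alpha)$. The arc $|\theta|\le1/L$ has normalized measure $1/(\pi L)$. So at some point of this arc,
$$-\log|P|\le\pi L\log(4L/\alpha)\le A_0.$$
This proves the claim for $j=0$.

Proposition 5 takes the claim from $j$ to $j+1$, because every $M\in[L_{j+1},WL_{j+1}]$ satisfies $\Lambda WL_j\le M\le e^{\varepsilon A_j}$.

**The functional.** Take an $(L_J,A_J)$-visible pair $(f,g)\in\mathcal S_J$, with witness $\theta$, and put $z_*=e^{-1/L_J-\mathrm i\theta}$. The functions $f$ and $g$ arise by applying the same filters and products to $x,\bar x$ and to $y,\bar y$ respectively. These operations commute with translation, so we may undo the translation. Define
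$$T(x)=(1-|z_*|)\sum_{t\ge0}z_*^tf(t).$$

Expanding the filters writes this as a sum over positions of the vertices of a tree of depth $J$, with at most four children per vertex. The root has parameter $z_*$. Every vertex lies weakly to the right of a leaf, and the input vanishes at negative integers, so only nonnegative positions contribute. Thus $T$ is a tree functional with at most $4^{J+1}\le C\ell^2$ vertices.

Since $t_0\le n\le L_J\le e^{\varepsilon A_J}$,
$$|T(x)-T(y)|\ge\frac{e^{-t_0/L_J}}{2L_J}\,e^{-A_J}\ge e^{-2A_J}.$$
This is the required lower bound.

**Parameters.** A parameter as in (7) satisfies $|1-z|\le5K/L_j$ and $1-|z|\ge1/(2WL_{j+1})$. Hence
$$\kappa(z)\le10KW\,\frac{L_{j+1}}{L_j},\qquad\sigma(z)\le50K^2W\,\frac{L_{j+1}}{L_j^2}.$$
If $L_{j+1}=\Gamma L_j$, the first alternative of (6) holds. Otherwise the second holds. Finally, $\kappa(z_*)\le2(K+1)$. ∎

We now pass to arrays, always extended by zero to $\mathbb N_0^d$. For $t^a\in\mathbb N_0^{V_a}$, $1\le a\le d$, write
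$$X[t^1,\dots,t^d]=\big(X(t^1_{v_1},\dots,t^d_{v_d})\big)_{(v_1,\dots,v_d)\in V_1\times\dots\times V_d}.$$
A **forest statistic** is an expression
$$S(X)=\sum_{t^1,\dots,t^d}w_1(t^1)\cdots w_d(t^d)\,\Psi(X[t^1,\dots,t^d]). \tag{8}$$
Here $w_a$ is the weight of a weighted forest on $V_a$, and $\Psi$ is any function with values in $\overline{\mathbb D}$. The **size** of $S$ is $\sum_a|V_a|$. By (5), $|S|\le1$.

**Proposition 7.** For every $d\ge0$, $\gamma>0$ and integer $b\ge1$ there is $C=C(d,\gamma,b)$ with the following property. For any distinct $X,Y\in\{0,1\}^{[n]^d}$, there is a forest statistic $S$ of size at most $C\ell^{2d}$, all of whose parameters satisfy (6), such that
$$|S(X)-S(Y)|\ge B^{-C\ell^{(2+\gamma)d}}.$$

*Proof.* For $d=0$ an array is a single bit, and we take $S(X)=X$.

Let $d\ge1$. Write $X_t,Y_t$ for the slices with last coordinate $t$, and let $t_0$ be the first index with $X_{t_0}\ne Y_{t_0}$. By induction, there is a $(d-1)$-dimensional forest statistic $S'$ that separates these two slices by at least
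$$\alpha=B^{-C'\ell^{(2+\gamma)(d-1)}}.$$
Apply Proposition 6 to $x(t)=S'(X_t)$ and $y(t)=S'(Y_t)$ to obtain $T$. Put
$$S(X)=T\big((S'(X_t))_{t\ge0}\big).$$
Then $|S(X)-S(Y)|\ge(\alpha/B)^{C\ell^{2+\gamma}}$, which gives the stated bound.

It remains to put $S$ in the form (8). Each leaf $v$ of $T$ contributes a factor $S'(X_{t_v})$ or its conjugate. Expand each such factor with its own summation variables. In direction $d$, the forest is the tree of $T$. In a direction $a<d$, it is a disjoint union of copies of the $a$-th forest of $S'$, one for each leaf of $T$, with parameters conjugated where necessary. The function $\Psi$ is the product of the corresponding copies of $\Psi'$ or its conjugate, each evaluated on its own subarray.

Conjugation preserves (6). The size of $S$ is at most $C\ell^2(1+\operatorname{size}S')$, which is at most a constant times $\ell^{2d}$. ∎

## 5. From forest statistics to traces

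**Lemma 8.** For $z,z'\in\mathbb D$,
$$\sigma(z)\le\kappa(z),\qquad\kappa(zz')\le\max(\kappa(z),\kappa(z')),\qquad\sigma(zz')\le\sigma(z)+\sigma(z').$$

*Proof.* The first inequality follows from $|1-z|\le1+|z|$. For the other two, start from
$$|1-zz'|\le|1-z|+|z|\,|1-z'|.$$
The second follows because $1-|zz'|=(1-|z|)+|z|(1-|z'|)$. The third follows by Cauchy–Schwarz, because $1-|zz'|^2=(1-|z|^2)+|z|^2(1-|z'|^2)$. ∎

Let $\mathrm{TV}(X,Y)$ be the total variation distance between the laws of one trace of $X$ and one trace of $Y$.

**Proposition 9.** Let $S$ be a forest statistic of size $k$, and let $H\ge1$. Suppose that $\sigma\big(\prod_{v\in V'}z_v\big)\le H$ for every nonempty set $V'$ of vertices in any one of its forests. Then
$$|S(X)-S(Y)|\le2\cdot32^k\,\mathrm{TV}(X,Y)^{1/(1+2Hq/p)}.$$

*Proof.* **Step 1: order types.** Split the sum (8) into classes according to the relative order, including ties, of the coordinates of each $t^a$.

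Fix a class and a direction. Let $u_1<u_2<\cdots$ be the distinct positions used in that direction, and put $u_0=-1$. Within the class, the gap lengths $u_i-u_{i-1}-1$ range independently over $\mathbb N_0$.

The order type determines which intervals $I_v$ span a given gap, and the other intervals miss that gap entirely. It also determines which of the points $u_i$ lie in each $I_v$. Every gap is spanned by at least one interval, because some root occupies the largest position.

Number the gaps of all directions together as $1,\dots,m$, where $m\le k$, and call their lengths $g_1,\dots,g_m$. On the class, the product of the weights therefore equals $c\prod_iZ_i^{g_i}$. Here $c$ is a constant, and each $Z_i$ is a nonempty product of parameters from one forest. In particular, $\sigma(Z_i)\le H$.

The class thus contributes $c\,G_X(Z)$ to $S(X)$, where
$$G_X(z)=\sum_{u^1,\dots,u^d}\ \prod_{i=1}^mz_i^{g_i}\ \Psi_0(X[u^1,\dots,u^d])\qquad(z\in\mathbb D^m).$$
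The sum is over strictly increasing tuples $u^a$ of fixed lengths, and $|\Psi_0|\le1$. By (5),
$$\sum_{\text{classes}}|c|\prod_i(1-|Z_i|)^{-1}\le1.$$
Writing $\Delta=G_X-G_Y$, it is therefore enough to prove, for each class,
$$|\Delta(Z)|\prod_i(1-|Z_i|)\le2\cdot32^m\,\mathrm{TV}(X,Y)^{1/(1+2Hq/p)}.$$

**Step 2: the generating identity.** Let $\widetilde X$ be a trace of $X$, padded with zeros to $\mathbb N_0^d$. It has the same law as the output of the channel applied to the zero-padded infinite array.

A given choice of $u^1,\dots,u^d$ survives with probability $p^m$. Given that it survives, its new gap lengths are independent $\mathrm{Bin}(g_i,p)$ variables. Hence, for $z'\in\mathbb D^m$,
$$\mathbb E\,G_{\widetilde X}(z')=p^m\,G_X(q+pz'_1,\dots,q+pz'_m), \tag{9}$$
with all sums absolutely convergent.

Every array satisfies $|G(z)|\le\prod_i(1-|z_i|)^{-1}$. This gives
$$|\Delta(z)|\le2\prod_i(1-|z_i|)^{-1}. \tag{10}$$
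Together with (9), it also gives
$$|\Delta(z)|\le2\,\mathrm{TV}(X,Y)\prod_i\big(p(1-|z_i'|)\big)^{-1}\quad\text{if all }z_i'=\frac{z_i-q}p\text{ lie in }\mathbb D. \tag{11}$$

**Step 3: analytic continuation.** Put $\zeta_i=(1+Z_i)/(1-Z_i)$, so that $\operatorname{Re}\zeta_i=1/\sigma(Z_i)\ge1/H$. On the strip $-1/(2H)\le\operatorname{Re}\lambda\le q/p$, define
$$z_i(\lambda)=1-\frac2{\zeta_i+\lambda+1}.$$
Then $z_i(0)=Z_i$. Throughout the strip,
$$\operatorname{Re}(\zeta_i+\lambda)\ge\tfrac12\operatorname{Re}\zeta_i,\qquad|\zeta_i+\lambda+1|\le|\zeta_i+1|(1+|\lambda|),\qquad(1+|\lambda|)^2\le2|\lambda+2|^2.$$
Consequently,
$$1-|z_i(\lambda)|^2=\frac{4\operatorname{Re}(\zeta_i+\lambda)}{|\zeta_i+\lambda+1|^2}\ge\frac{1-|Z_i|^2}{4|\lambda+2|^2}.$$
On the right edge $\operatorname{Re}\lambda=q/p$, the point $z_i'=(z_i(\lambda)-q)/p=1-2/\big(p(\zeta_i+\lambda+1)\big)$ satisfies
$$p(1-|z_i'|^2)=\frac{4\operatorname{Re}\zeta_i}{|\zeta_i+\lambda+1|^2}\ge\frac{1-|Z_i|^2}{2|\lambda+2|^2}.$$

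Now consider the holomorphic function
$$\Theta(\lambda)=(\lambda+2)^{-2m}\,\Delta(z(\lambda))\prod_i(1-|Z_i|).$$
Recall that $1-|z|\le1-|z|^2\le2(1-|z|)$ on $\mathbb D$. So (10) gives $|\Theta|\le2\cdot8^m$ on the whole strip, and (11) gives $|\Theta|\le2\cdot8^m\,\mathrm{TV}(X,Y)$ on its right edge. Hadamard's three-lines theorem yields
$$|\Theta(0)|\le2\cdot8^m\,\mathrm{TV}(X,Y)^{1/(1+2Hq/p)}.$$
Multiplying by $4^m$ gives the inequality required in Step 1. ∎

## 6. Proof of Theorem 1

Let $X\ne Y$. Apply Proposition 7 with parameters $\gamma'$, $b$ and $B$ to be chosen below.

Consider a product of parameters of the resulting statistic, and split it according to the two alternatives in (6). By Lemma 8, the factors of the first kind together contribute at most $CB$ to $\sigma$. Each of the at most $C\ell^{2d}$ other factors contributes at most $CB^{-b}$. So Proposition 9 applies with
$$H=C\,(B+\ell^{2d}B^{-b}).$$
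Comparing Propositions 7 and 9 gives
$$\log\frac1{\mathrm{TV}(X,Y)}\le C\Big(1+\frac{Hq}p\Big)\,\ell^{(2+\gamma')d}\log B. \tag{12}$$

**For part (a),** take $\gamma'=\gamma/(d+2)$, $b=\lceil2d/\gamma'\rceil$ and $B=2+(\log n)^{\gamma'}$. Then $\ell\le C\log n$, and both $H$ and $\log B$ are at most $C(\log n)^{\gamma'}$. The right side of (12) is at most $Cp^{-1}(\log n)^{2d+\gamma}$.

**For part (b),** take $\gamma'=b=1$ and $B=2n^\gamma$. Then $\ell\le2+1/\gamma$, $Hq\le C$ and $p\ge1-2^{-\gamma}$. The right side of (12) is at most $C\log n$.

In either case, let $\delta$ be the resulting lower bound on $\mathrm{TV}(X,Y)$, which holds for all $X\ne Y$. For each two distinct arrays, fix an event whose probabilities under their trace laws differ by at least $\delta$. There are at most $4^{n^d}$ such events.

Draw $m$ traces. By Hoeffding's inequality, except with probability at most $2\cdot4^{n^d}e^{-m\delta^2/2}$, the empirical frequency of every one of these events differs from its true probability by less than $\delta/2$. When this happens, the true array is the only array whose probabilities match all the frequencies to that accuracy, and we output it.

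Taking $m=\lceil8n^d/\delta^2\rceil$ makes the failure probability at most $e^{-n}$. After enlarging $C$, this proves both parts. ∎
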